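\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\gep}{\varepsilon}
\newcommand{\WS}{\operatorname{WS}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gn}[1]{\|#1\|_{G}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{An Uncertainty Principle for Tight Wavelet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Battle and Daubechies, an orthonormal wavelet in the Schwartz
class cannot decay exponentially. The classical proof relies on vanishing
moments, which tight frames need not have. We show that the obstruction
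nevertheless holds for all finitely generated tight wavelet frames, in every
dimension and for every real expansive dilation matrix. No refinable structure
is assumed. The obstruction persists when both the generators and the lattices
change with the scale level: uniform smoothness and uniform decay of order
$e^{-\omega(|x|)}$ force the redundancy to tend to infinity if
$\int_1^\infty\omega(t)t^{-2}dt=\infty$. This condition is sharp, since one
wavelet generator suffices when the integral converges. In contrast, if the
wavelets may also depend on their position, then the obstruction disappears. On
the real line we construct tight frames of bounded redundancy whose elements are
uniformly smooth and decay like $e^{-|x|^\beta}$, for any $\beta<2$. We also
show that uniformly bounded supports remain impossible for such frames.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

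Let $U$ be an invertible real $d\times d$ matrix and $f$ a function on $\R^d$.
We write
\[
f_{U;k}(x):=|\det U|^{1/2}f(Ux-k),\qquad
\wh f(\xi):=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}dx,
\]
and $\|f\|_{H^\tau}^2:=\int_{\R^d}(1+|\xi|)^{2\tau}|\wh f(\xi)|^2d\xi$. For
vectors, $|\cdot|$ is the Euclidean norm. A family $X\subseteq L_2(\R^d)$ is
\emph{a tight frame} if $\sum_{h\in X}|\la f,h\ra|^2=\|f\|_2^2$ for all
$f\in L_2(\R^d)$. Let $M$ be a real \emph{expansive} matrix, so that its
spectrum lies outside the closed unit disk. Finite sets
$\Phi,\Psi\subseteq L_2(\R^d)$ generate the homogeneous and nonhomogeneous
wavelet systems
\begin{align*}
\WS(\Psi)&:=\{\psi_{M^j;k}: j\in\Z,\ k\in\Z^d,\ \psi\in\Psi\},\\
\WS_0(\Phi;\Psi)&:=\{\phi(\cdot-k): k\in\Z^d,\ \phi\in\Phi\}\cup
\{\psi_{M^j;k}: j\ge0,\ k\in\Z^d,\ \psi\in\Psi\}.
\end{align*}

A basic question is how much one gains by passing from orthonormal bases to
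tight frames. Extending the painless construction of \cite{DGM}, Han
\cite[Theorem~2]{Han12} showed that every real expansive matrix has a tight
frame $\WS_0(\{\phi\};\{\psi\})$ with $\phi,\psi$ in the Schwartz class. These
generators are band-limited and hence do not decay exponentially. For integer
matrices there are also compactly supported tight wavelet frames of any finite
smoothness \cite{GR,RS}. One would like to have infinite smoothness and
exponential decay together, as the Mexican hat wavelet does.

For orthonormal wavelets this is impossible. Battle \cite{Battle} proved that
$\psi$ and $\wh\psi$ cannot both decay exponentially, and by
\cite[Corollary~5.5.3]{Daub} an exponentially decaying orthonormal wavelet cannot
have bounded derivatives of all orders. Subexponential decay is possible
\cite{DH}. The reason for the obstruction is that orthogonality turns smoothness
into vanishing moments. This fails for frames: the spline framelets of \cite{RS}
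have arbitrarily high smoothness, while one generator has only one vanishing
moment. Moreover, for Gabor systems redundancy does remove the analogous
Balian--Low obstruction, and tight frames with exponential decay in both
variables exist \cite{DJJ}. A framelet built from a compactly supported
refinable function is limited by the smoothness of that function, which is finite
\cite{DL}. However, no such function is given for a general tight wavelet frame;
see \cite{Han17} for the links between framelets and the refinable structure.

We shall answer this question for the nonstationary systems of
\cite[Section~3]{Han12}. Let $M_j$, $j\ge0$, be invertible real matrices such
that, for some $C_0>1$ and $\lambda>1$,
\begin{equation}\label{Mj}
\|M_iM_j^{-1}\|\le C_0\lambda^{i-j}\quad\mbox{and}\quad
\|M_{j+1}M_j^{-1}\|\le C_0,\qquad 0\le i\le j.
\end{equation}
No arithmetic condition is imposed on these matrices. Given vector functions
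$\psi^j=(\psi^{j,1},\dots,\psi^{j,s_j})$ with entries in $L_2(\R^d)$, we consider
\begin{equation}\label{ns}
\{\psi^{j,\ell}_{M_j;k}: j\ge0,\ k\in\Z^d,\ 1\le\ell\le s_j\}.
\end{equation}
The system $\WS_0(\Phi;\Psi)$ is the case $M_j=M^j$, with $\Phi$ included in the
level $j=0$. \emph{The redundancy} of \eqref{ns} at level $J$ is
\[
r_J:=\frac1{|\det M_J|}\sum_{j=0}^Js_j|\det M_j|.
\]
It is the number of elements of level at most $J$ per cell of the lattice
$M_J^{-1}\Z^d$. By \eqref{Mj}, it is bounded if the numbers $s_j$ are bounded.

By \emph{a weight} we mean a continuous, nondecreasing, subadditive function
$\omega$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(e^u)$ is convex for
large $u$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\omega$ be a weight.
\begin{enumerate}
\item[{\rm(i)}] Suppose that $\int_1^\infty\omega(t)t^{-2}dt=\infty$. If
\eqref{Mj} holds, \eqref{ns} is a tight frame in $L_2(\R^d)$, and
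\begin{equation}\label{unif}
\sup_{j\ge0}\int_{\R^d}|\psi^j(x)|e^{\omega(|x|)}dx<\infty,\qquad
\sup_{j\ge0}\|\psi^j\|_{H^\tau}<\infty\quad\forall\;\tau>0,
\end{equation}
then $\lim_{J\to\infty}r_J=\infty$. In particular, the numbers $s_j$ are
unbounded.
\item[{\rm(ii)}] Suppose that $\int_1^\infty\omega(t)t^{-2}dt<\infty$. Then for
every real expansive matrix $M$ there are band-limited Schwartz functions
$\phi,\psi$ such that $\WS_0(\{\phi\};\{\psi\})$ is a tight frame in $L_2(\R^d)$
and $\int_{\R^d}(|\phi(x)|+|\psi(x)|)e^{\omega(|x|)}dx<\infty$.
\end{enumerate}
\end{theorem}

Thus $\omega(t)=t$ and even $\omega(t)=t/\log(e+t)$ are excluded for any bounded
number of generators, while $\omega(t)=t/\log^2(e+t)$ is attained with one. Item
(ii) is the construction of \cite{Han12} with the cutoff function chosen in the
spirit of \cite{DH}. Item (i) says that this construction already gives the best
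possible decay. It also shows that the uniform bounds \eqref{unif} are out of
reach for nonstationary compactly supported $C^\infty$ wavelets such as those in
\cite{CD,HS}.

For stationary systems we need no decay assumption, and the conclusion applies
to each generator separately.

\begin{theorem}\label{thm:stat}
Let $M$ be a real expansive matrix and let $\Psi$ be a finite set such that
$\WS(\Psi)$ is a tight frame in $L_2(\R^d)$. Suppose that $\wh\psi$ is real
analytic on $\R^d\setminus\{0\}$ for every $\psi\in\Psi$. Then for every nonzero
$\psi\in\Psi$ there is $\tau>0$ such that $\psi\notin H^\tau(\R^d)$.
\end{theorem}

By \cite[Proposition~4]{Han12}, the same holds if $\WS_0(\Phi;\Psi)$ is a tight
frame for some finite set $\Phi$. For example, one cannot complete the Mexican
hat wavelet, the Morlet wavelet, or any nonzero function in $C_c^\infty(\R^d)$ to
a tight wavelet frame by adding finitely many exponentially decaying generators.
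To the best of our knowledge, Theorems~\ref{thm:main}(i) and~\ref{thm:stat} are
new even for $d=1$ and $M=2$.

Our last result shows that, for frames, the obstruction comes from the lattice
structure.

\begin{theorem}\label{thm:irr}
Let $1\le\beta<2$. There exist a finite set $\Phi\subseteq C_c^\infty(\R)$, an
integer $s$, and real-valued functions $\psi^{j,k,\ell}$ with integral zero and
with $L_2$-norms bounded away from zero, such that
\begin{equation}\label{irr}
\{\phi(\cdot-k):k\in\Z,\ \phi\in\Phi\}\cup
\{\psi^{j,k,\ell}_{2^j;k}:j\ge0,\ k\in\Z,\ 1\le\ell\le s\}
\end{equation}
is a tight frame in $L_2(\R)$ and, with $C_m$ independent of $j,k,\ell$,
\begin{equation}\label{irr:bound}
|(\psi^{j,k,\ell})^{(m)}(x)|\le C_me^{-|x|^\beta},\qquad x\in\R,\ m\ge0.
\end{equation}
On the other hand, in no such frame are all the functions $\psi^{j,k,\ell}$
supported in one bounded interval.
\end{theorem}

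The paper is organized in three further sections. In Section~2 we show by a
dimension count that the coarse levels of a tight frame satisfy a finite linear
relation in the frequency domain. This relation takes the place of orthogonality.
In Section~3 we use it to prove Theorems~\ref{thm:main} and~\ref{thm:stat}.
Section~4, which can be read independently, contains the proof of
Theorem~\ref{thm:irr}. The letters $C$ and $c$ denote positive constants that may
change from line to line.

\section{Linear Dependence of the Coarse Scale Levels in the Frequency Domain}

In this section we assume no regularity. Put $N_j:=(M_j^T)^{-1}$. By \eqref{Mj}
we have $\|N_j\|\to0$, so $\cup_jN_j^{-1}\Z^d$ is \emph{locally finite}: it has
finitely many points in each bounded set. Therefore, by
\cite[Corollary~12]{Han12}, the system \eqref{ns} is a tight frame if and only if
for every $\alpha\in\R^d$,
\begin{equation}\label{char}
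\sum_{j:\,N_j\alpha\in\Z^d}\big\la\wh{\psi^j}(N_j\xi),
\wh{\psi^j}(N_j(\xi+\alpha))\big\ra=
\begin{cases}1,&\alpha=0,\\0,&\alpha\ne0,\end{cases}
\qquad a.e.\ \xi\in\R^d.
\end{equation}
For a real expansive matrix $M$, the tight frames $\WS(\Psi)$ are characterized
by the same identities, with $j$ running over $\Z$, $M_j=M^j$, and $\psi^j$ the
vector of all elements of $\Psi$; see \cite{CCMW}.

The dual lattices $N_j^{-1}\Z^d$ of the fine levels are sparse. If $\alpha$ lies
in none of them, then \eqref{char} says that the coarse levels must cancel among
themselves. The next result draws the consequence of this cancellation. We write
$|U|$ for the Lebesgue measure of $U$ and $\operatorname{vol}(\Lambda)$ for the
measure of a fundamental domain of a lattice $\Lambda$.

\begin{prop}\label{prop:dep}
For $n\ge0$, let $\Lambda_n$ be a full-rank lattice in $\R^d$ and let
$g_n\in L_2(\R^d;\C^{s_n})$. Assume that $\sum_n\|g_n\|_2^2<\infty$ and
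$\rho:=\sum_ns_n\operatorname{vol}(\Lambda_n)<\infty$. Define
\begin{equation}\label{P}
P(\xi,\eta):=\sum_{n:\,\xi-\eta\in\Lambda_n}\la g_n(\xi),g_n(\eta)\ra.
\end{equation}
Suppose that there is a locally finite set $S\subseteq\R^d$ such that
\begin{equation}\label{cancel}
P(\xi,\xi+\alpha)=0\qquad a.e.\ \xi\in\R^d,\quad\forall\;\alpha\notin S.
\end{equation}
Then for every bounded measurable set $U$ with $|U|>\rho$, there are a nonempty
finite set $F\subseteq\R^d$ and a set $E$ of positive measure such that
$E+F\subseteq U$ and the matrix
$(P(\xi+\alpha,\xi+\alpha'))_{\alpha,\alpha'\in F}$ is singular for all
$\xi\in E$.
\end{prop}

\begin{proof}
Let $Q_n(\xi,\eta)$ be $\la g_n(\xi),g_n(\eta)\ra$ if $\xi-\eta\in\Lambda_n$, and
zero otherwise. Each $Q_n$ is a positive semidefinite kernel and
$P=\sum_nQ_n$. The group generated by $S$ and all $\Lambda_n$ is countable. After
removing a null set invariant under this group, we may assume that
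$\sum_n|g_n(\xi)|^2<\infty$ and that \eqref{cancel} holds at every point under
consideration. Suppose that the conclusion is false, and fix $0<\gep<1/2$.

The set $S_0:=(S\cap(U-U))\cup\{0\}$ is finite, so it generates a free abelian
group $G$ of finite rank. Let $B$ be a box with respect to a basis of $G$, so
large that $B^\circ:=\{\alpha\in B:\alpha+S_0\subseteq B\}$ satisfies
$\#B^\circ\ge(1-\gep)\#B$. Put $X(\xi):=U\cap(\xi+B^\circ)$. Then
$\int_{\R^d}\#X(\xi)d\xi=|U|\,\#B^\circ$. By our supposition, $P$ is strictly
positive definite on $X(\xi)$ for almost every $\xi$. For $\delta>0$, let
$Y(\xi):=X(\xi)$ if $P\ge\delta I$ on $X(\xi)$, and $Y(\xi):=\emptyset$
otherwise. By monotone convergence we can fix $\delta$ such that
\begin{equation}\label{Y}
\int_{\R^d}\#Y(\xi)d\xi\ge(1-2\gep)|U|\,\#B.
\end{equation}

Next choose $n_0$ with $\sum_{n>n_0}\|g_n\|_2^2\le\gep\delta$. Let $D_n$ be a
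bounded fundamental domain of $\Lambda_n$, and let $K$ be the finite set
$\cup_{n\le n_0}(\Lambda_n\cap(D_n-U))$. The group $H$ generated by
$G,\Lambda_0,\dots,\Lambda_{n_0}$ is again free abelian of finite rank. It is
tiled by translates of $B$, since every coset of $G$ is. Taking the tiles that
meet a sufficiently large box in $H$, we obtain a finite disjoint union
$\Gamma=\cup_{t\in T}(t+B)$ with $\#(\Gamma+K)\le(1+\gep)\#\Gamma$. Define
\[
Z(\xi):=\bigcup_{t\in T}Y(\xi+t)\subseteq U\cap(\xi+\Gamma).
\]
By the definition of $B^\circ$, points of two different sets $Y(\xi+t)$ cannot
differ by an element of $S$. Hence $P$ is block diagonal on $Z(\xi)$, and
$P\ge\delta I$ there.

Let $R(\xi)$ and $R'(\xi)$ be the matrices of $\sum_{n\le n_0}Q_n$ and
$\sum_{n>n_0}Q_n$ on $Z(\xi)$. The quadratic form of $R'(\xi)$ is nonnegative,
and it is at least $\delta$ on unit vectors in the null space of $R(\xi)$. Thus
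\begin{equation}\label{count}
\#Z(\xi)\le\rank R(\xi)+\delta^{-1}\tr R'(\xi).
\end{equation}
The rank of $Q_n$ on $Z(\xi)$ is at most $s_n$ times the number of cosets of
$\Lambda_n$ that meet $Z(\xi)$. For $n\le n_0$, each such coset has a
representative in $D_n\cap(\xi+\Gamma+K)$. Therefore
\[
\int_{\R^d}\rank R(\xi)d\xi\le\sum_{n\le n_0}s_n|D_n|\,\#(\Gamma+K)
\le(1+\gep)\rho\,\#\Gamma.
\]
Also
$\int\tr R'(\xi)d\xi\le\#\Gamma\sum_{n>n_0}\|g_n\|_2^2\le\gep\delta\,\#\Gamma$.
Integrating \eqref{count} and using \eqref{Y}, we get
$(1-2\gep)|U|\le(1+\gep)\rho+\gep$. For small $\gep$ this contradicts
$|U|>\rho$.
\end{proof}

The number $\rho$ plays the role of the mean of the dimension function of an
orthonormal wavelet \cite{Auscher}. The use of boxes with small boundary is
modeled on arguments that produce finitely supported eigenfunctions of operators
of finite range, as in \cite{Elek,KLS}. Here it allows the lattices to be
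incommensurable, in which case the usual fiberization over one lattice is not
available.

\section{Smoothness and Decay of Nonstationary Tight Framelets in $L_2(\R^d)$}

We first recall some facts on quasi-analytic functions. Let $\{m_p\}_{p\ge0}$ be
a log-convex positive sequence such that
\begin{equation}\label{DC}
m_0=1\quad\mbox{and}\quad
\int_1^\infty\log\Big(\sup_{p\ge0}\frac{t^p}{m_p}\Big)\frac{dt}{t^2}=\infty.
\end{equation}
For an open set $O\subseteq\R^d$, let $\mathcal Q(O)$ consist of all
$f\in C^\infty(O)$ such that on each compact subset
$|\partial^\mu f|\le C^{1+|\mu|}m_{|\mu|}$ for some $C$ and all multi-indices
$\mu$. These classes are algebras and are preserved by invertible affine changes
of variables. The choice $m_p=p!$ gives the real analytic functions.

\begin{lemma}\label{lem:qa}
Let $O$ be connected and let $f\in\mathcal Q(O)$ not be identically zero. Then
every point of $O$ has a neighborhood $V$ such that, for some $m\ge1$ and $C$,
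\begin{equation}\label{sublevel}
|\{\xi\in V:|f(\xi)|\le\gep\}|\le C\gep^{1/m}\qquad\forall\;\gep>0.
\end{equation}
In particular, the zero set of $f$ has measure zero.
\end{lemma}

\begin{proof}
The set where $f$ and all its derivatives vanish is closed in $O$. It is also
open, by the Denjoy--Carleman theorem \cite[Theorem~19.11]{Rudin} applied on line
segments. Hence it is empty. The estimate is trivial near a point where $f\ne0$.
Near a zero of $f$, some directional derivative of $\operatorname{Re}f$ or
$\operatorname{Im}f$, of an order $m\ge1$, is bounded away from zero. If a real
function $u$ satisfies $|u^{(m)}|\ge c$ on an interval, then taking a divided
difference at $m+1$ well separated points of $\{|u|\le\gep\}$ shows that this set
has measure at most $C_m(\gep/c)^{1/m}$. Now \eqref{sublevel} follows from
Fubini's theorem.
\end{proof}

Both Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:stat} will be deduced from
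the following result.

\begin{prop}\label{prop:nogo}
For $n\ge0$, let $A_n$ be invertible real matrices with $\|A_n\|\le C_0^n$ and
$\|A_n^{-1}\|\le C_0\lambda^{-n}$. Let $f_n:\R^d\to\C^{s_n}$ be bounded functions
with entries in $\mathcal Q(\R^d\setminus\{0\})$. Suppose that
$\Lambda_n:=A_n^{-1}\Z^d$ and $g_n:=f_n(A_n\cdot)$ satisfy the assumptions of
Proposition~\ref{prop:dep}. For $n$ in an infinite set $\mathcal N$, let $h_n$ be
a vector formed by some entries of $f_n$, and suppose that $|h_n|\ge\delta>0$ on
a fixed closed ball $B$ with $0\notin B$. Then there is $\tau>0$ such that
\begin{equation}\label{blowup}
\sup_{n\in\mathcal N}\int_{\R^d}(1+|\eta|)^{2\tau}|h_n(\eta)|^2d\eta=\infty.
\end{equation}
\end{prop}

\begin{proof}
Shrinking $\mathcal N$, we may assume that all the sets $A_n^{-1}B$,
$n\in\mathcal N$, lie in one connected component $\Omega$ of
$\R^d\setminus\{0\}$. For a finite set $F$, put
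$O_F:=\cap_{\alpha\in F}(\Omega-\alpha)$, with $O_\emptyset:=\R^d$. This set is
open and connected.

For $\xi\in O_F$, we define a matrix $V_F(\xi)$ with rows indexed by
$\alpha\in F$. Its columns are indexed by the triples $(n,\ell,\mathcal C)$,
where $n\ge0$, $1\le\ell\le s_n$, and $\mathcal C$ is a coset of $\Lambda_n$. The
entry is the $\ell$th component of $g_n(\xi+\alpha)$ if $\alpha\in\mathcal C$,
and zero otherwise. The Gram matrix of the rows is
$(P(\xi+\alpha,\xi+\alpha'))_{\alpha,\alpha'\in F}$. Applying
Proposition~\ref{prop:dep} with $U\subseteq\Omega$, we find a nonempty finite set
$F$ such that the rows of $V_F$ are linearly dependent on a subset of $O_F$ of
positive measure. Take such a set $F$ of least cardinality. By
Lemma~\ref{lem:qa}, all minors of $V_F$ of order $\#F$ vanish identically on
$O_F$.

Translating $F$, we may assume that $0\in F$ and
$F':=F\setminus\{0\}\subseteq\Omega$; for $d=1$ we move the appropriate endpoint
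of $F$ to the origin. Then $0\in O_{F'}$. By minimality, $V_{F'}$ has a minor
$c_0\in\mathcal Q(O_{F'})$ of order $\#F'$ that is not identically zero, where
$c_0:=1$ if $F'=\emptyset$. Take the columns of $V_F$ that define $c_0$, adjoin
the column $(n,\ell,\Lambda_n)$, and expand the resulting zero determinant along
this column. Doing so for every $\ell$, we obtain
\begin{equation}\label{relation}
c_0(\xi)f_n(A_n\xi)=\sum_{\alpha\in F'\cap\Lambda_n}c_\alpha(\xi)
f_n(A_n\xi+A_n\alpha),\qquad\xi\in O_F,\ n\ge0.
\end{equation}
The coefficients $c_\alpha$ are cofactors up to sign, so they are bounded and do
not depend on $n$.

For large $n\in\mathcal N$ we have $A_n^{-1}B\subseteq\Omega\cap O_{F'}=O_F$, and
\eqref{relation} gives
\[
\delta|c_0(A_n^{-1}\eta)|\le C\sum_{\alpha\in F'}|h_n(\eta+A_n\alpha)|,
\qquad\eta\in B.
\]
Here $|A_n\alpha|\ge C_0^{-1}\lambda^n|\alpha|$. If the supremum in
\eqref{blowup} is finite for some $\tau$, it follows that
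\begin{equation}\label{upper}
\int_B|c_0(A_n^{-1}\eta)|^2d\eta\le C_\tau\lambda^{-2\tau n}
\end{equation}
for large $n\in\mathcal N$. On the other hand, apply Lemma~\ref{lem:qa} to $c_0$
at the origin. Since $|\det A_n|\le C_0^{dn}$, for large $n$ the set of all
$\eta\in B$ with $|c_0(A_n^{-1}\eta)|\le\gep$ has measure at most
$CC_0^{dn}\gep^{1/m}$. This is at most $|B|/2$ for $\gep=cC_0^{-dmn}$ with $c$
small. Hence the integral in \eqref{upper} is at least $cC_0^{-2dmn}$.
Consequently, \eqref{blowup} holds whenever $\lambda^\tau>C_0^{dm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Let $A_n:=(M^T)^n$ and let every $f_n$ be the vector $(\wh\psi)_{\psi\in\Psi}$.
The homogeneous form of \eqref{char} with $\alpha=0$ gives $|f_n|\le1$. With
$\alpha\ne0$ it gives \eqref{cancel} for the locally finite set
$S:=\cup_{j\ge1}(M^T)^j\Z^d$. The two summability assumptions of
Proposition~\ref{prop:dep} hold because $|\det M|>1$. For a nonzero
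$\psi\in\Psi$, we now apply Proposition~\ref{prop:nogo} with $m_p=p!$ and
$h_n=\wh\psi$.
\end{proof}

The system \eqref{ns} has only finitely many levels below a given one. To apply
Proposition~\ref{prop:nogo}, we rescale it at a high level $J$ and let
$J\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove item (i). Since the integral diverges, the eventually convex
function $W(u):=\omega(e^u)$ satisfies $W(u)/u\to\infty$. Hence
$m_p:=\sup_{t\ge1}t^pe^{\omega(1)-\omega(t)}$ is finite and log-convex, and
$m_0=1$. For large $u$, let $p$ be the integer part of the right derivative of
$W$ at $u$. Convexity gives $pu-\log m_p\ge W(u)-u-C$, and so \eqref{DC} holds.
By \eqref{unif}, uniformly in $j$ and $\xi$,
\begin{equation}\label{bounds}
|\partial^\mu\wh{\psi^j}(\xi)|\le C(2\pi)^{|\mu|}m_{|\mu|},\qquad
|\wh{\psi^j}(\xi)|\le C_\tau(1+|\xi|)^{-\tau}\quad\forall\;\tau>0.
\end{equation}
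The second estimate follows from the Sobolev bounds, since the first makes the
functions $\wh{\psi^j}$ uniformly bounded and uniformly Lipschitz.

We claim that there are an integer $K$ and $\delta>0$ such that
\begin{equation}\label{nondeg}
\max_{|j-J|\le K}\|\wh{\psi^j}\|_\infty\ge\delta\qquad\mbox{for all large }J.
\end{equation}
By \eqref{char} we can choose $\xi$ with $1\le|N_J\xi|\le2$ and
$\sum_j|\wh{\psi^j}(N_j\xi)|^2=1$. By continuity of the partial sums, we also
have $\sum_j|\wh{\psi^j}(0)|^2\le1$. By \eqref{Mj} and \eqref{bounds},
\[
\sum_{|j-J|>K}|\wh{\psi^j}(N_j\xi)|^2\le C\lambda^{-2K}
+2\sum_{j>J+K}|\wh{\psi^j}(0)|^2.
\]
This is less than $1/2$ for large $K$, which proves \eqref{nondeg}.

Suppose now that $r_J\le\rho<\infty$ for infinitely many $J$. For integers
$n\le J$, put
\[
A_{n,J}:=N_{J-n}N_J^{-1}=(M_JM_{J-n}^{-1})^T,\qquad f_{n,J}:=\wh{\psi^{J-n}}.
\]
Then $r_J=\sum_{n=0}^Js_{J-n}|\det A_{n,J}|^{-1}$. For fixed $n$, the matrices
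$A_{n,J}^{\pm1}$ are bounded by \eqref{Mj}. By \eqref{bounds} and a diagonal
argument, we can let $J\to\infty$ along a sequence with $r_J\le\rho$ such that:
\begin{enumerate}
\item[(a)] for every $n\in\Z$, $A_{n,J}$ converges to an invertible matrix $A_n$;
\item[(b)] for every $n\ge0$, $s_{J-n}$ is eventually constant and $f_{n,J}$
converges uniformly to a function $f_n$ that satisfies \eqref{bounds}.
\end{enumerate}
For $n\ge0$, the matrices $A_n$ satisfy the bounds in
Proposition~\ref{prop:nogo}. The summability assumptions of
Proposition~\ref{prop:dep} hold by \eqref{bounds} and Fatou's lemma. For $n<0$ we
have $\|A_{n,J}\|\le C_0\lambda^n$, so $S:=\cup_{n<0}A_n^{-1}\Z^d$ is locally
finite.

To verify \eqref{cancel}, let $w$ be continuous with compact support in
$\R^d\setminus S$. Note that $0\in S$. For large $J$, the function $w$ vanishes
on $A_{n,J}^{-1}\Z^d$ for all $n<0$. Replace $\xi,\alpha$ in \eqref{char} by
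$N_J^{-1}\xi,N_J^{-1}\alpha$, multiply by $w(\alpha)$, and sum over $\alpha$. This
gives
\[
\sum_{n=0}^J\sum_{k\in\Z^d}w(A_{n,J}^{-1}k)
\big\la f_{n,J}(A_{n,J}\xi),f_{n,J}(A_{n,J}\xi+k)\big\ra=0,
\]
which by continuity holds for every $\xi$. A nonzero term has
$|k|\ge c\lambda^n$. It is also bounded by $C(1+|k|)^{-d-1}$, because one of the
two arguments of $f_{n,J}$ has norm at least $|k|/2$. By dominated convergence,
$\sum_\alpha w(\alpha)P(\xi,\xi+\alpha)=0$, where $P$ is given by \eqref{P} and
the series converges absolutely. Letting $w$ decrease to the characteristic
function of a single point, we obtain \eqref{cancel}.

Finally, \eqref{nondeg} and (b) show that $\|f_n\|_\infty\ge\delta$ for at least
one $n$ among any $2K+1$ consecutive nonnegative integers. By \eqref{bounds},
these maxima are attained in a fixed compact set, and the $f_n$ are uniformly
Lipschitz. Hence there is a closed ball $B$ with $0\notin B$ on which
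$|f_n|\ge\delta/2$ for infinitely many $n$. Proposition~\ref{prop:nogo} with
$h_n=f_n$ now contradicts \eqref{bounds}. This proves item (i).

We now prove item (ii). Let $N:=(M^T)^{-1}$ and choose a norm with
$\|N\xi\|\le\lambda^{-1}\|\xi\|$ for some $\lambda>1$; see
\cite[Lemma~14]{Han12}. Let $\mathcal A$ be the set of all $\wh h$ such that
\[
\int_{\R^d}|h(x)|e^{a(\omega(|x|)+|x|^{1/2})}dx<\infty\qquad\forall\;a>0.
\]
By subadditivity, $\mathcal A$ is an intersection of Banach algebras of smooth
functions, and it is preserved by invertible linear changes of variables. Since
the integral in (ii) converges, $\mathcal A$ contains cutoff functions
\cite[Section~1.3]{Bjorck}. Thus for any $r>0$ there is a real
$\theta\in\mathcal A$ that equals $1$ for $\|\xi\|\le r$ and vanishes for
$\|\xi\|\ge\lambda r$. Define
\[
\wh\phi(\xi):=\sin\big(\tfrac\pi2\theta(\xi)\big),\qquad
\wh\psi(\xi):=\wh\phi(N\xi)\cos\big(\tfrac\pi2\theta(\xi)\big).
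\]
Expanding in power series, we see that $\wh\phi,\wh\psi\in\mathcal A$. Since
$\theta(\xi)\ne0$ implies $\theta(N\xi)=1$, we have
$\wh\phi(\xi)^2+\wh\psi(\xi)^2=\wh\phi(N\xi)^2$. Hence the sum in \eqref{char}
for $\alpha=0$ telescopes to $1$. For small $r$, both functions are supported in
$(-1/2,1/2)^d$, and all terms in \eqref{char} vanish for $\alpha\ne0$.
\end{proof}

\section{Smooth Tight Framelets without Lattice Structure}

In this section we prove Theorem~\ref{thm:irr}. All functions of $x\in\R$ are
real-valued, and $f_{j,k}:=f_{2^j;k}$. We denote by $[f]$ the operator
$h\mapsto\la h,f\ra f$, so that $X$ is a tight frame exactly when
$\sum_{f\in X}[f]=I$. Series of operators are understood as quadratic forms. If
$f$ is supported in $[-4,4]$, then the standard Bessel estimate gives
$\sum_{j,k}[(f')_{j,k}]\le C\|f\|_{C^2}^2I$.

We call a set of functions of one or two variables \emph{Gevrey bounded} if its
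elements satisfy $|\partial^\mu f|\le C^{1+|\mu|}(|\mu|!)^2$ with a common
constant $C$. We also use the norm
\[
\gn f:=\sup_{m\ge0}\|f^{(m)}\|_\infty/(m!)^3,
\]
which is finite for Gevrey bounded functions and satisfies
$\gn{fg}\le C\gn f\gn g$. Fix a Gevrey bounded function $\chi$ supported in
$[-1,1]$ with $\sum_k\chi(\cdot-k)=1$. Define
\begin{equation}\label{eq}
e_q(x):=2^{(q-q^2)/2}x^q\chi(x),\quad q\ge0,\qquad\mbox{so that}\quad
\gn{e_q}\le C2^{-q^2/4}.
\end{equation}

We begin with a stationary identity that contains a few small negative terms. We
shall then absorb these terms into positive terms at finer levels.

\begin{lemma}\label{lem:base}
Let $D\ge1$ and $\delta>0$. There exist $\eta>0$ and finite families
$\Phi,\mathcal U,\mathcal R$ of $C^\infty$ functions supported in $[-4,4]$ such
that $\mathcal U$ has a nonzero element,
$\sum_{r\in\mathcal R}\gn r^2\le\delta\eta$, and
\begin{equation}\label{base}
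I=\sum_{k\in\Z}\sum_{\phi\in\Phi}[\phi_{0,k}]+\sum_{j\ge0}\sum_{k\in\Z}
\Big(\sum_{u\in\mathcal U}[(u')_{j,k}]+\eta\sum_{q<D}[(e_q')_{j,k}]
-\sum_{r\in\mathcal R}[(r')_{j,k}]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=\sum_{q<D}|\wh{e_q'}|^2$, which is even, and let
$c_g^{-1}:=\int_0^\infty g(t)t^{-1}dt$. For $\xi\ne0$, put
\[
p(\xi):=c_g\int_1^\infty g(t\xi)\frac{dt}t=1-c_g\int_0^1g(t\xi)\frac{dt}t.
\]
The first expression gives $0\le p(\xi)\le Ce^{-c|\xi|^{1/2}}$. The second shows
that the inverse Fourier transform of $p$ is supported in $[-2,2]$. The
Boas--Kac theorem (\cite{BK}; see also \cite[Section~2]{EGR}) states that such a
nonnegative even integrable function has the form $p=|\wh\theta|^2$ with $\theta$
real and supported in $[-1,1]$. By the decay of $p$, the function $\theta$ is
Gevrey bounded, and we may assume that $\int\theta=1$.

For $h>0$ with $1/h\in\Z$, let $\theta_h(x):=h^{-1}\int_0^h\theta(x-b)db$. Define
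\[
P^h(x,y):=h\sum_{k\in\Z}\theta_h(x-hk)\theta_h(y-hk),\qquad
P^0(x,y):=\int_\R\theta(x-b)\theta(y-b)db.
\]
We call a smooth kernel \emph{banded} if it is real and symmetric, is invariant
under $(x,y)\mapsto(x+1,y+1)$, and vanishes for $|x-y|\ge3$. The kernels $P^h$
are banded and form a Gevrey bounded set. They satisfy $\int P^h(x,y)dy=1$, and
$P^h\to P^0$ uniformly as $h\to0$. Put
\[
Q^h(x,y):=2P^h(2x,2y)-P^h(x,y),\qquad
K^h(x,y):=-\int_{-\infty}^x\int_y^\infty Q^h(x',y')\,dy'dx'.
\]
Then $\partial_x\partial_yK^h=Q^h$. Since $\int Q^h(x,y)dy=0$, the functions
$K^h(x,y)$ and $K^h(y,x)$ have the same derivative in $x$. They agree at $x=y$,
so $K^h$ is symmetric and hence banded. The kernels $K^h$ form a Gevrey bounded
set and converge uniformly to $K^0$. For $h>0$ the kernel $Q^h$, and therefore
$K^h$, has finite rank on every bounded square.

The kernel $Q^0$ belongs to the Fourier multiplier
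$p(\xi/2)-p(\xi)=c_g\int_{1/2}^1g(t\xi)t^{-1}dt$. Since a banded kernel is
determined by its mixed derivative, we obtain
\[
K^0=\int_{[1/2,1]\times[0,1]}E_{t,b}\,d\mu,\qquad
E_{t,b}(x,y):=\sum_{k\in\Z}\sum_{q<D}
e_q\Big(\frac{x-b-k}t\Big)e_q\Big(\frac{y-b-k}t\Big),
\]
where $d\mu:=c_gt^{-1}dt\,db$.

For a banded kernel $E$, let $E_*(x,y):=\frac12(\chi(x)+\chi(y))E(x,y)$. Then
$E_*$ is supported in $[-4,4]^2$ and $E=\sum_kE_*(\cdot-k,\cdot-k)$. Using
Fourier coefficients with period $10$, define
\[
\|E\|_*:=\sum_{n,n'\in\Z}|\wh{E_*}(n,n')|\,e^{|n|^{2/5}+|n'|^{2/5}}.
\]
On a Gevrey bounded set these coefficients are $O(e^{-c(|n|+|n'|)^{1/2}})$. So on
such a set, uniform convergence implies convergence in $\|\cdot\|_*$.

Fix $\gep>0$. Choose a small rectangle with corner $(t,b)=(1,0)$ on which
$\|E_{t,b}-E_{1,0}\|_*\le\gep$, and let $\eta>0$ be its $\mu$-measure.
Approximate the integral over the remaining parameters by a Riemann sum $\Sigma$
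with error at most $\gep\eta$. Then choose $h>0$ with
$\|K^h-K^0\|_*\le\gep\eta$. The kernel $E:=K^h-\eta E_{1,0}-\Sigma$ satisfies
$\|E\|_*\le3\gep\eta$, and $E_*$ has finite rank.

Let $\mathcal H$ be the Hilbert space of real $10$-periodic functions with
$\|f\|_{\mathcal H}^2:=\sum_n|\wh f(n)|^2e^{2|n|^{2/5}}<\infty$. By the
Cauchy--Schwarz inequality,
$\|f^{(m)}\|_\infty\le C^{m+1}(m!)^{5/2}\|f\|_{\mathcal H}$, and so
$\gn f\le C\|f\|_{\mathcal H}$. As a symmetric element of
$\mathcal H\otimes\mathcal H$, the kernel $E_*$ has trace norm at most
$\|E\|_*$. The spectral theorem gives a finite decomposition
\[
E_*(x,y)=\sum_i\pm r_i(x)r_i(y),\qquad\sum_i\gn{r_i}^2\le C\gep\eta,
\]
with an absolute constant $C$. Each $r_i$ is a linear combination of functions
$E_*(\cdot,y)$, so it is supported in $[-4,4]$. Take $\gep:=\delta/C$. Let
$\mathcal R$ consist of the $r_i$ with a minus sign. Let $\mathcal U$ consist of
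the other $r_i$ and of the functions $e_q((\cdot-b)/t)$ occurring in $\Sigma$,
multiplied by the square roots of their weights. Let
$\Phi:=\{h^{1/2}\theta_h(\cdot-hk):0\le k<1/h\}$.

The first sum in \eqref{base} then has the kernel $P^h$, and the terms of level
$j$ have the kernel $2^jQ^h(2^jx,2^jy)$. The partial sums telescope to the
kernels $2^JP^h(2^Jx,2^Jy)$, which form an approximate identity. This proves
\eqref{base}.
\end{proof}

We call a pair $(i,q)$ of nonnegative integers \emph{admissible} if $i$ is
divisible by a power of two that exceeds $q$. Functions $e_q$ of high degree will
be used only at admissible levels, and this is what keeps the redundancy bounded.

\begin{lemma}\label{lem:expand}
Let $f$ be supported in $[-4,4]$ with $\gn f<\infty$, and let $j\ge0$. Then
\[
f(x)=\sum_{n\ge1}\ \sum_{|\kappa|<5\cdot2^n}\ \sum_{q}c_{n,\kappa,q}\,
e_q(2^nx-\kappa),\qquad|c_{n,\kappa,q}|\le C\gn f2^{-n^2/128}2^{-q/2},
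\]
where the last sum is over all $q$ such that $(j+n,q)$ is admissible. The series
converges uniformly with all derivatives, and $C$ depends only on $\chi$.
\end{lemma}

\begin{proof}
Let $T_1\ge16$ be a large power of two and $T_i:=2^{i-1}T_1$. Put $n_0:=0$ and
define $n_i$ by requiring that $T_i\le n_i-n_{i-1}<2T_i$ and that $T_i$ divide
$j+n_i$. Then $n_i<4T_i$, and $(j+n_i,q)$ is admissible for all $q<T_i$.

Starting from $f_0:=f$, we define remainders $f_i$ recursively. Write $T:=T_i$
and $F(y):=f_{i-1}(2^{n_{i-1}-n_i}y)$, so that
$\|F^{(m)}\|_\infty\le2^{-Tm}(m!)^3\gn{f_{i-1}}$. Let $p_\kappa$ be the Taylor
polynomial of $F$ at $\kappa\in\Z$ of degree less than $T$, and put
\[
f_i:=F-\sum_\kappa\chi(\cdot-\kappa)p_\kappa
=\sum_\kappa\chi(\cdot-\kappa)(F-p_\kappa).
\]
On $[\kappa-1,\kappa+1]$, the $m$th derivative of $F-p_\kappa$ is bounded by
$\|F^{(\max(m,T))}\|_\infty$. Hence, if $T_1$ is large enough,
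\[
\gn{f_i}\le C2^{-T^2}(T!)^3\gn{f_{i-1}}\le2^{-T^2/2}\gn{f_{i-1}}.
\]
For $q<T$, the coefficient of $(y-\kappa)^q$ in $p_\kappa$ is bounded by
$2^{-Tq}(q!)^2\gn{f_{i-1}}\le2^{-q^2/2}\gn{f_{i-1}}$. Therefore
\[
f_{i-1}(2^{n_{i-1}}x)=\sum_\kappa\sum_{q<T_i}c_{n_i,\kappa,q}\,
e_q(2^{n_i}x-\kappa)+f_i(2^{n_i}x),\qquad
|c_{n_i,\kappa,q}|\le2^{-q/2}\gn{f_{i-1}}.
\]
For $i\ge2$ we have $T_{i-1}>n_i/8$, and so
$\gn{f_{i-1}}\le2^{-n_i^2/128}\gn f$. For $i=1$ the same bound holds up to a
constant, since $n_1<4T_1$. We set all other coefficients equal to zero.

A coefficient $c_{n_i,\kappa,q}$ vanishes unless $2^{-n_i}\kappa$ lies in the
support of $f_{i-1}(2^{n_{i-1}}\cdot)$. Step $i$ enlarges this support by at most
$2^{-n_i}$ on each side, so it stays inside $(-5,5)$. Finally, the $m$th
derivative of $f_i(2^{n_i}\cdot)$ is bounded by
$(m!)^32^{4mT_i-T_i^2/2}\gn f$, which tends to zero.
\end{proof}

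\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Apply Lemma~\ref{lem:base} with $D$ and $\delta$ to be chosen below. For a
\emph{node} $(i,l)$, where $i\ge0$ and $l\in\Z$, put
\[
W_{i,l}:=\sum_{q:\,(i,q)\ \mathrm{admissible}}[(e_q')_{i,l}].
\]
Let $\mathcal F:=\mathcal R\cup\{\eta^{1/2}e_q:q\ge D\}$. We call $(f,j,k)$, with
$j\ge0$ and $k\in\Z$, \emph{a source} if $f\in\mathcal R$, or if
$f=\eta^{1/2}e_q$ with $q\ge D$ and $(j,q)$ admissible. Adding and subtracting
the terms of the second kind in \eqref{base}, we obtain
\begin{equation}\label{start}
I=\sum_{k,\phi}[\phi_{0,k}]+\sum_{h\in X_0}[h]+\eta\sum_{i,l}W_{i,l}
-\sum_{\mathrm{sources}}[(f')_{j,k}].
\end{equation}
Here $X_0$ consists of all $(u')_{j,k}$ with $u\in\mathcal U$, and all
$\eta^{1/2}(e_q')_{j,k}$ with $q<D$ and $(j,q)$ not admissible. Every series in
\eqref{start} converges, by \eqref{eq} and the Bessel estimate.

\emph{Step 1: moving a negative term to finer levels.} Fix a source $(f,j,k)$.
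With the coefficients of Lemma~\ref{lem:expand}, extended by zero, define for
$n\ge0$ and $-5\cdot2^n\le\kappa<5\cdot2^n$
\[
b_{n,\kappa}:=2^{n/2}\sum_qc_{n,\kappa,q}(e_q')_{j+n,\,2^nk+\kappa},\qquad
v_{n,\kappa}:=\sum_{n'\ge n}\ \sum_{\lfloor2^{n-n'}\kappa'\rfloor=\kappa}
b_{n',\kappa'}.
\]
Then
\begin{equation}\label{tree}
(f')_{j,k}=\sum_{\kappa=-5}^4v_{0,\kappa},\qquad
v_{n,\kappa}=b_{n,\kappa}+v_{n+1,2\kappa}+v_{n+1,2\kappa+1}.
\end{equation}
By Lemma~\ref{lem:expand}, both $3^{n/2}b_{n,\kappa}$ and $3^{n/2}v_{n,\kappa}$
have the form $u_{j+n,\,2^nk+\kappa}$, where $u$ is supported in $[-1,2]$, has
integral zero, and satisfies
\begin{equation}\label{size}
\|u^{(m)}\|_\infty\le C_m\gn f2^{-n^2/256},\qquad m\ge0.
\end{equation}
We apply the elementary identity
\[
[x_1+\dots+x_p]+\sum_{a<a'}[x_a-x_{a'}]=p\,([x_1]+\dots+[x_p])
\]
to the first relation in \eqref{tree} with $p=10$. We also apply it to the second
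relation with $p=3$ and multiply the result by $10\cdot3^n$. When we add all
these identities, the terms $[v_{n,\kappa}]$ telescope, and the remainder tends
to zero by \eqref{size}. We get
\begin{equation}\label{absorb}
[(f')_{j,k}]+\sum_{h\in X(f,j,k)}[h]=\sum_{n\ge1}\sum_\kappa
10\cdot3^{n+1}[b_{n,\kappa}].
\end{equation}
The family $X(f,j,k)$ consists of the $45$ differences
$v_{0,\kappa}-v_{0,\kappa'}$ and, for each $(n,\kappa)$, of the three pairwise
differences of $b_{n,\kappa},v_{n+1,2\kappa},v_{n+1,2\kappa+1}$ multiplied by
$(10\cdot3^n)^{1/2}$. We attach the former to the node $(j,k)$ and give them
\emph{depth} $0$. We attach the latter to the node $(j+n,2^nk+\kappa)$ and give
them depth $n$.

\emph{Step 2: absorbing the negative terms.} Let $B_{i,l}$ be the sum, over all
sources, of the terms on the right-hand side of \eqref{absorb} with
$(j+n,2^nk+\kappa)=(i,l)$. For such a term, the Cauchy--Schwarz inequality and
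Lemma~\ref{lem:expand} give
\[
[b_{n,\kappa}]\le C2^n2^{-n^2/64}\gn f^2\,W_{i,l}.
\]
For given $(i,l)$, $f$ and $n$, at most ten values of $k$ occur. Since
$\sum_n6^n2^{-n^2/64}<\infty$, we obtain
\[
B_{i,l}\le C_1\sum_{f\in\mathcal F}\gn f^2\,W_{i,l}
\le C_1\eta\Big(\delta+\sum_{q\ge D}\gn{e_q}^2\Big)W_{i,l},
\]
where $C_1$ depends only on $\chi$. We now fix $\delta:=1/(2C_1)$ and choose $D$
so that $\sum_{q\ge D}\gn{e_q}^2\le\delta$. Then $0\le B_{i,l}\le\eta W_{i,l}$.

For $i\ge1$, the sum defining $W_{i,l}$ is finite. With respect to the vectors
$\eta^{1/2}(e_q')_{i,l}$ occurring in it, the operator $\eta W_{i,l}-B_{i,l}$ is
represented by a matrix between $0$ and the identity. A Cholesky factorization of
this matrix gives
\[
\eta W_{i,l}-B_{i,l}=\sum_q[h_{i,l,q}],\qquad
h_{i,l,q}=\eta^{1/2}\sum_{q'\ge q}t_{q,q'}(e_{q'}')_{i,l},\quad|t_{q,q'}|\le1.
\]
The same holds trivially for $i=0$, since $B_{0,l}=0$. Let $X$ be the union of
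$X_0$, all the families $X(f,j,k)$, and all the vectors $h_{i,l,q}$. By
\eqref{start} and \eqref{absorb},
\[
I=\sum_{k,\phi}[\phi_{0,k}]+\sum_{h\in X}[h].
\]

\emph{Step 3: counting the elements.} We attach the elements of $X_0$ and the
vectors $h_{i,l,q}$ to their own nodes, and we give each $h\in X$ a \emph{height}
$\nu$. Elements of $X_0$ have height $0$, and $h_{i,l,q}$ has height $q$. An
element of $X(f,j,k)$ of depth $n$ has height $n$ if $f\in\mathcal R$, and height
$\max(n,q)$ if $f=\eta^{1/2}e_q$. By \eqref{eq} and \eqref{size}, an element of
height $\nu$ attached to $(i,l)$ has the form $u_{i,l}$ with
\begin{equation}\label{height}
\operatorname{supp}u\subseteq[-6,6],\qquad\int u=0,\qquad
\|u^{(m)}\|_\infty\le C_m2^{-c\nu^2}.
\end{equation}
For $q\ge1$, at most $1+\nu/q$ depths $n\le\nu$ make $(i-n,q)$ admissible. Hence
the number of elements of height at most $\nu$ attached to one node is bounded by
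\begin{equation}\label{number}
C(1+\nu)+C\sum_{q=1}^\nu(1+\nu/q)\le C(1+\nu)\log(2+\nu).
\end{equation}
We say that an element has \emph{class} $0$ if $\nu=0$, and class $\gamma\ge1$ if
$2^{\gamma-1}\le\nu<2^\gamma$. By \eqref{number}, each node carries at most
$C_2(\gamma+1)2^\gamma$ elements of class $\gamma$.

\emph{Step 4: assigning the elements to scales and positions.} Fix $1<a<2/\beta$,
put $\sigma_\gamma:=\lceil a\gamma\rceil$, and choose an integer
$s\ge\sum_{\gamma\ge0}C_2(\gamma+1)2^{\gamma-\sigma_\gamma}$. We move each element
of class $\gamma$ from its node $(i,l)$ to a node $(i+\sigma_\gamma,k)$ in the
dyadic block $2^{\sigma_\gamma}l\le k<2^{\sigma_\gamma}(l+1)$. This can be done so
that no node receives more than $s$ elements. Indeed, at a fixed target level we
treat the classes in increasing order. The blocks are nested or disjoint, and a
block of length $2^{\sigma_\gamma}$ receives in total at most
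$s2^{\sigma_\gamma}$ elements of class at most $\gamma$. So there is always room.

With $j:=i+\sigma_\gamma$, we have $u_{i,l}=\psi_{j,k}$ for
\[
\psi(x):=2^{-\sigma_\gamma/2}u(2^{-\sigma_\gamma}(x+k)-l).
\]
By \eqref{height}, $\psi$ is supported in $|x|\le7\cdot2^{\sigma_\gamma}$ and
$\|\psi^{(m)}\|_\infty\le C_m2^{-c4^\gamma}$. Since $a\beta<2$, we have
$(7\cdot2^{\sigma_\gamma})^\beta=o(4^\gamma)$, and \eqref{irr:bound} follows.

Finally, we add zero vectors so that each node has exactly $s$ elements. We then
mix these by an $s\times s$ orthogonal matrix that makes the diagonal of their
Gram matrix constant. This preserves $\sum[h]$, the vanishing integrals, and
\eqref{irr:bound} up to a factor $s^{1/2}$. Every node contains $(u')_{j,k}$ for
a fixed nonzero $u\in\mathcal U$, so the new norms are at least
$s^{-1/2}\|u'\|_2$. This proves the existence assertion.

\emph{Step 5: bounded supports are impossible.} Suppose that \eqref{irr} is such
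a frame and that all $\psi^{j,k,\ell}$ are supported in $[-L,L]$, where $L$ is an
integer. For $J\ge1$, let $Y_J$ consist of the translates of $\Phi$ and the
elements of level less than $J$, and let $P_J:=\sum_{h\in Y_J}[h]$. Since $I-P_J$
is the sum over the levels $j\ge J$, the kernel of $P_J$ vanishes for
$|x-y|>2L2^{-J}$.

For a dyadic interval $\Delta\subseteq[0,1]$ of length $2^{-J}$, let $d(\Delta)$
be the dimension of the span of the restrictions of $Y_J$ to $\Delta$. This is
the rank of the compression of $P_J$ to $L_2(\Delta)$. If we keep only every
$(2L+2)$th interval, then the compression of $P_J$ to their union is block
diagonal. Its rank is at most $C2^J$, the number of elements of $Y_J$ that meet
$[0,1]$. Thus $\sum_\Delta d(\Delta)\le C2^J$.

Let $r(x)$ be the rank of the matrix $(h^{(m)}(x))$, where $m\ge0$ and $h$ runs
over the frame. For $x\in\Delta$, the submatrix with $h\in Y_J$ has rank at most
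$d(\Delta)$. By monotone convergence, $\int_0^1r(x)dx<\infty$. So for some $r_0$
the set $E:=\{x:r(x)\le r_0\}$ has a point of density $x_0$.

Make the unitary change of variable $y=2^Jx-\lfloor2^Jx_0\rfloor$. The elements
of level $J+j$ become functions $2^{j/2}\psi(2^jy-k)$, $k\in\Z$, with $s$ of them
for each $k$. Here $\psi$ ranges over a bounded set of $C^\infty$ functions
supported in $[-L-1,L+1]$. Along a subsequence $J\to\infty$, each of these
functions converges with all derivatives. For $f\in C_c^\infty(\R)$, this level
contributes at most $C_f2^{-|j|}$ to $\sum|\la f,h\ra|^2$, where for $j>0$ we use
$\int\psi=0$. The translates of $\Phi$ contribute $O(2^{-J})$. Hence the limit
family is again a tight frame.

The rescaled sets $E$ become dense in every bounded interval. So the matrix of
derivatives of the limit family has rank at most $r_0$ at every point. Let $r_1$
be its largest rank. Take an open interval $\Delta$ on which one minor of order
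$r_1$, formed from elements $h_1,\dots,h_{r_1}$, does not vanish. Every element
$h$ of the limit family then satisfies $h^{(m)}=\sum_ic_ih_i^{(m)}$ on $\Delta$
for all $m\ge0$, with smooth functions $c_i$ independent of $m$. Differentiating
and comparing with the identity for $m+1$, we get $\sum_ic_i'h_i^{(m)}=0$ for all
$m$. Hence the $c_i$ are constant. The restrictions of the limit family to
$\Delta$ therefore span a finite-dimensional space, which is impossible for a
frame in $L_2(\R)$.
\end{proof}

We end with two remarks. First, \eqref{base} is a stationary reconstruction
formula with finitely many generators in $C_c^\infty(\R)$. It differs from a
tight frame only in the signs of some arbitrarily small terms. So
Theorems~\ref{thm:main} and~\ref{thm:stat} depend on positivity and do not extend
to pairs of dual wavelet frames. Second, our proof gives no rate of growth for
$r_J$ in Theorem~\ref{thm:main}. We also do not know whether
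Theorem~\ref{thm:irr} holds with $\beta\ge2$, or with exponential decay of the
Fourier transforms as well.

\end{document}
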